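\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\pl}{\underline{p}}
\newcommand{\ph}{\overline{p}}
\newcommand{\cl}{\underline{c}}
\newcommand{\ch}{\overline{c}}
\DeclareMathOperator{\logit}{logit}

\title{Two Payoffs Suffice:\\ a Short Solution of the Wald Problem with Ambiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the main theorem of Auster, Che and Mierendorff, which describes how a sophisticated maxmin decision maker (DM) stops a Poisson experiment. We track the DM's payoff conditional on each of the two states of the world. One identity then reduces the saddle-point HJB conditions to payoff comparisons, and those comparisons follow from the signs of first derivatives. The proof solves no Riccati equation and uses no auxiliary stopping problem. It also gives a formula for the critical degree of ambiguity, and shows that one strict inequality between cutoffs must become an equality in two knife-edge cases.\\

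\noindent\textbf{Keywords}: Wald problem, ambiguity aversion, randomized stopping, verification\\
\textbf{JEL Classification Numbers:} C61, D81, D83
\end{abstract}

\section{Introduction}

A decision maker (DM) who pays for evidence must decide when she has seen enough \citep{wald1947}. If she holds many priors, updates each of them, and guards against the worst \citep{gilboa1989}, her successive selves can disagree about the answer. \citet{acm2024}, henceforth ACM, solve the game among these selves when evidence arrives as a Poisson breakthrough. Their Theorem 1 describes an equilibrium with up to five regions. In the middle region the DM stops at a random time, although she may experiment for sure on both sides of it.\footnote{All references to ACM's statements and proofs are to the September 2023 version, arXiv:2208.14121.}

ACM prove the theorem by checking three Hamilton-Jacobi-Bellman (HJB) conditions in every region. In the experimentation regions they represent values as tangents to Bayesian value functions, one of which comes from an auxiliary stopping problem, and differentiate these functions twice. In the middle region they solve a Riccati equation in closed form, read the thresholds off the solution, and prove separately that it is the value of the strategy.

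We obtain the theorem without these steps. The DM's payoffs conditional on the two states of the world obey a pair of linear differential equations, and three observations about this pair do the work. First, away from at most two cutoffs, the HJB expression vanishes at the prescribed action for \emph{every} belief. The HJB conditions therefore add just one inequality to the ordinary payoff comparisons, and only where the DM stops outright. Second, during pure experimentation, the suitably scaled advantage of continuing over stopping has a derivative that does not involve the value function. This settles both experimentation regions and the Bayesian benchmark. Third, during randomized stopping, the log-odds distance between the highest belief and the worst-case belief is monotone. This locates the end of that region and the critical degree of ambiguity.

The argument is self-contained and uses only calculus and basic facts about ordinary differential equations. It covers every part of the theorem, for general payoffs and at the cutoffs themselves.\\

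\emph{Related Literature.} The model, the solution concept and the equilibrium, including its stopping rate and worst-case belief, are due to ACM. Theirs is the only earlier proof we know of. Two of our ingredients appear there in narrower roles. Their online appendix uses the two conditional payoff equations to identify the value in the middle region, and their single-crossing arguments use the marginal gain from waiting that appears in our Lemma \ref{lem:exp}.

The idea behind Lemma \ref{lem:verify} is familiar from time-inconsistent control: the payoff of a fixed strategy, judged by a fixed self, solves a linear backward equation. It underlies the extended HJB system of \citet{bjork2017}. \citet{christensen2020} characterize equilibria with stopping intensities for diffusions. The inequality that remains in the stopping regions is an infinitesimal look-ahead condition in the sense of \citet{ross1971}. The use of likelihood ratios is standard in sequential testing; see \citet[ch.~VI]{peskir2006}. No result from these works is needed below.

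\section{Model}

The state of the world is $\omega\in\{R,L\}$, and action $a\in\{r,\ell\}$ pays $u_a^\omega$. The four differences
\[
\delta^R:=u_r^R-u_\ell^R,\qquad \delta^L:=u_\ell^L-u_r^L,\qquad
\delta_r:=u_r^R-u_r^L,\qquad \delta_\ell:=u_\ell^L-u_\ell^R
\]
are positive. A belief $p$ is a probability of $R$. Write $U_a(p):=pu_a^R+(1-p)u_a^L$, $U:=\max\{U_\ell,U_r\}$, and $U_\rho:=\rho U_r+(1-\rho)U_\ell$ for $\rho\in[0,1]$. The decreasing line $U_\ell$ meets the increasing line $U_r$ at $\hat p:=\delta^L/(\delta^R+\delta^L)$, at a height $\hat u$. The mixture $\hat\rho:=\delta_\ell/(\delta_r+\delta_\ell)$ satisfies $U_{\hat\rho}\equiv\hat u$.

Before acting, the DM may experiment at flow cost $c>0$. Evidence arrives at rate $\lambda>0$ under $R$ and never under $L$. Upon evidence she takes $r$. Without it, each belief moves with velocity $\eta(p):=-\lambda p(1-p)$. Two cost levels matter:
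\[
\ch:=\lambda\hat p\,\delta^R,\qquad
\cl:=(1-\hat\rho)\,\ch=\lambda\hat p\,(u_r^R-\hat u).
\]

\noindent\emph{Bayesian benchmark.} Consider the plans that start from belief $p$, experiment until it falls to some $p'\le p$, and then take $\ell$. Let $\Phi(p)$ be the best payoff among them, and let $p_*$ minimize the Bayesian value $\max\{\Phi,U_r\}$. For $c<\ch$, let $p_\ell^B$ be the optimal boundary for taking $\ell$, and let $p_r^B$ be the belief at which $\Phi$ crosses $U_r$. We compute $\Phi$ in the course of the proof.\\

\noindent\emph{Ambiguity and Updating.} The DM holds an interval of beliefs $[\pl,\ph]\subset(0,1)$ and applies Bayes' rule to each. With $\logit p:=\ln\frac{p}{1-p}$, the degree of ambiguity $\Delta:=\logit\ph-\logit\pl\ge0$ stays constant. We call $\ph$ the \emph{state} and regard $\pl=\pl(\ph)$ as a function of it.

\section{Sophisticated Stopping Rule}

\subsection{Intrapersonal game}

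A strategy $\sigma=(m,\nu,\rho)$ measurably assigns to each state a probability $m$ of stopping at once, a stopping rate $\nu\in[0,\infty)$, and a probability $\rho$ of choosing $r$ upon stopping.\footnote{ACM also require that each maximal interval on which $m=1$ contain its right endpoint (when that is a state), and that $0<m<1$ at no more than countably many states. The strategies below clearly qualify.} Let $V(p,\ph)$ be its expected payoff from state $\ph$ under belief $p$. For a control $\tilde\sigma=(\tilde m,\tilde\nu,\tilde\rho)$, ACM's HJB functional is
\begin{equation}\label{eq:G}
G(\tilde\sigma,p):=\tilde m\,S_{\tilde\rho}(p)+(1-\tilde m)\bigl[C(p)+\tilde\nu\,S_{\tilde\rho}(p)\bigr],
\end{equation}
where
\[
S_{\tilde\rho}(p):=U_{\tilde\rho}(p)-V,\qquad
C(p):=-c+\lambda p\,(u_r^R-V)+\eta(p)V_p+\eta(\ph)V_{\ph}.
\]
In $S$ and $C$, the value $V$ and its partial derivatives are taken as left limits in the state.

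\begin{definition}[ACM]
A strategy $\sigma$ and a selection $\pi(\ph)\in[\pl,\ph]$ form an \emph{intrapersonal equilibrium} if, at every state,
\begin{align}
&\pi\text{ minimizes }V(\cdot,\ph)\text{ on }[\pl,\ph];\tag{P1}\\
&U(\pi)\le V(\pi,\ph),\text{ with equality if $m>0$ or $\nu>0$};\tag{P2}\\
&U_\rho(\pi)=U(\pi);\tag{P3}\\
&G(\sigma,\pi)=0;\tag{H1}\\
&\sigma\text{ maximizes }G(\cdot,\pi);\tag{H2}\\
&\pi\text{ minimizes }G(\sigma,\cdot)\text{ on }[\pl,\ph].\tag{H3}
\end{align}
\end{definition}

We refer to the three payoff conditions as (P) and the three HJB conditions as (H). When $m=\nu=0$, we leave $\rho$ unspecified and take it to satisfy (P3).

\subsection{Main Result}

\begin{theorem}[ACM]\label{thm:main}
\leavevmode
\begin{description}
\item[(i)] Let $c\ge\ch$. It is an equilibrium to stop at once in every state, choosing $\ell$ if $\ph\le\hat p$, the mixture $\hat\rho$ if $\pl<\hat p<\ph$, and $r$ if $\hat p\le\pl$.
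\item[(ii)] Let $c<\ch$ and $\Phi'(p_*)=0$. There is a threshold $\Delta_c\in(0,\infty]$, infinite exactly when $c\le\cl$, with the following property. For every $\Delta$ there are cutoffs
\[
0<\ph_1=p_\ell^B<\ph_2=p_*\le\ph_3\le\ph_4<1
\]
and an equilibrium of the form below.
\begin{enumerate}
\item[(a)] If $\Delta\le\Delta_c$, it is given by
\[
\begin{array}{cccc}
\text{Region}&\text{states}&(m,\nu,\rho)&\pi\\ \hline
1&(0,\ph_1]&(1,0,0)&\ph\\
2&(\ph_1,\ph_2]&(0,0,\cdot)&\ph\\
3&(\ph_2,\ph_3)&(0,\nu^*(\ph),0)&\pi^*(\ph)\\
4&[\ph_3,\ph_4)&(0,0,\cdot)&\pl\\
5&[\ph_4,1)&(1,0,1)&\pl
\end{array}
\]
with $\nu^*>0$ and $\pl<\pi^*<\ph$ in Region 3.
\item[(b)] If $\Delta>\Delta_c$, Region 4 has $(m,\nu,\rho)=(1,0,\hat\rho)$ and $\pi=\hat p$ instead.
\end{enumerate}
In both cases, $\ph_2<\ph_3$ if and only if $\Phi(p_*)<U_\ell(\pl(p_*))$. Moreover, $\ph_3<\ph_4$ except when
\begin{equation}\label{eq:edge}
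\Delta=\Delta_c,\qquad\text{or}\qquad \Delta=0\ \text{ and }\ p_*=p_r^B.
\end{equation}
\end{description}
\end{theorem}

If two rows of the table share a state, either may be used there. The proof is in Appendix \ref{app:proof}. Its logic is easiest to see by raising the state, which amounts to going back in time.\\

\noindent\emph{Regions 1 and 2.} The DM who takes $\ell$ does worse under $R$ than under $L$. A longer experiment raises her payoff under $R$ and lowers her payoff under $L$. The two become equal at $p_*$.\\

\noindent\emph{Region 3.} Stopping for $\ell$ at a suitable rate keeps the two payoffs equal. Nature is then willing to choose the belief $q$ at which $U_\ell(q)$ equals their common value. As the state rises, $q$ rises too, but it falls ever further behind $\ph$ in log odds. The region ends as soon as $q$ meets either $\pl$ or $\hat p$. The first event leads to case (a), the second to case (b), and they coincide when $\Delta=\Delta_c$. For $c>\cl$ this gives
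\begin{equation}\label{eq:Delta}
\Delta_c=\logit p_*-\logit\hat p+\int_{q_0}^{\hat p}\frac{\delta_\ell\,dq}{c/\lambda-q\,(u_r^R-U_\ell(q))},
\qquad q_0:=U_\ell^{-1}(\Phi(p_*)).
\end{equation}

\noindent\emph{Regions 4 and 5.} In case (a), further experimentation makes $L$ the worse outcome, so nature chooses $\pl$. At that belief experimentation stays ahead of $\ell$ and is eventually overtaken by $r$. In case (b), the DM stops at once and acts as in part (i).\\

\noindent\emph{Knife-edge cases.} ACM state $\ph_3<\ph_4$ without the exceptions \eqref{eq:edge}. This is the only difference between their statement and ours. The second exception is excluded by their accompanying text, which assumes $p_*<p_r^B$. The first is not excluded, and no other choice of threshold removes it.

\begin{proposition}\label{prop:edge}
In the cases \eqref{eq:edge}, every equilibrium with the other properties listed in Theorem \ref{thm:main}(ii) has $\ph_3=\ph_4$. When $\Delta=\Delta_c$, this is true whether the equilibrium has form (a) or form (b).
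\end{proposition}

\section{Concluding Remarks}

The DM's selves disagree about how to weight $R$ and $L$, but they agree on what a strategy pays under each. These two payoffs therefore satisfy ordinary backward equations in spite of the dynamic inconsistency, and most of the HJB system restates those equations. This is why little remains to be verified. ACM's further results on uniqueness, on the case $\Phi'(p_*)<0$, and on the foundation of the solution concept are separate from their Theorem 1, and we have not revisited them.

\begin{thebibliography}{9}

\bibitem[Auster et~al.(2024)]{acm2024}
Auster, S., Che, Y.-K., and Mierendorff, K. (2024). Prolonged learning and hasty stopping: The Wald problem with ambiguity. \emph{American Economic Review}, 114(2):426--461.

\bibitem[Bj\"ork et~al.(2017)]{bjork2017}
Bj\"ork, T., Khapko, M., and Murgoci, A. (2017). On time-inconsistent stochastic control in continuous time. \emph{Finance and Stochastics}, 21:331--360.

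\bibitem[Christensen and Lindensj\"o(2020)]{christensen2020}
Christensen, S. and Lindensj\"o, K. (2020). On time-inconsistent stopping problems and mixed strategy stopping times. \emph{Stochastic Processes and their Applications}, 130:2886--2917.

\bibitem[Gilboa and Schmeidler(1989)]{gilboa1989}
Gilboa, I. and Schmeidler, D. (1989). Maxmin expected utility with non-unique prior. \emph{Journal of Mathematical Economics}, 18:141--153.

\bibitem[Peskir and Shiryaev(2006)]{peskir2006}
Peskir, G. and Shiryaev, A. (2006). \emph{Optimal Stopping and Free-Boundary Problems}. Birkh\"auser.

\bibitem[Ross(1971)]{ross1971}
Ross, S.~M. (1971). Infinitesimal look-ahead stopping rules. \emph{Annals of Mathematical Statistics}, 42:297--303.

\bibitem[Wald(1947)]{wald1947}
Wald, A. (1947). Foundations of a general theory of sequential decision functions. \emph{Econometrica}, 15:279--313.

\end{thebibliography}

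\appendix

\section{Mathematical Appendix}

\subsection{Strategies and their conditional values}

Choose the unit of time so that $\lambda=1$.\footnote{Replacing $(\lambda,c,\nu)$ by $(1,c/\lambda,\nu/\lambda)$ preserves $V$ and divides the square bracket in \eqref{eq:G} by $\lambda$. For strategies with $m\in\{0,1\}$, which are the only ones we use, this does not affect whether the equilibrium conditions hold.} Index states by $x:=\logit\ph$, which falls at unit speed in the absence of evidence, and write $x_i:=\logit\ph_i$. Primes denote derivatives in $x$, except in $\Phi'$.

Let $A(x)$ and $B(x)$ be the payoffs of a strategy conditional on $R$ and on $L$. They depend only on the strategy at and below $x$, and
\[
V(p,x)=pA(x)+(1-p)B(x),\qquad A(x)\le u_r^R.
\]
Suppose that on $(x_0,x]$ the DM has $m=0$ and stops for $\ell$ at an integrable rate $\nu\ge0$. Conditioning on the first arrival of evidence or of a stop gives
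\begin{align*}
A(x)&=e^{-\int_{x_0}^x(1+\nu)}A(x_0)+\int_{x_0}^x e^{-\int_y^x(1+\nu)}\bigl(u_r^R+\nu(y)u_\ell^R-c\bigr)\,dy,\\
B(x)&=e^{-\int_{x_0}^x\nu}B(x_0)+\int_{x_0}^x e^{-\int_y^x\nu}\bigl(\nu(y)u_\ell^L-c\bigr)\,dy.
\end{align*}
Thus, given its value at $x_0$, the pair $(A,B)$ is the unique solution of the linear system
\begin{equation}\label{eq:AB}
A'=u_r^R-A+\nu\,(u_\ell^R-A)-c,\qquad B'=\nu\,(u_\ell^L-B)-c.
\end{equation}

Call $x$ \emph{regular} if, throughout some interval $(x-\varepsilon,x]$, either $m=1$ and $\rho$ is constant, or $m=0$ and the DM stops for $\ell$ at a continuous rate, possibly zero.

\begin{lemma}\label{lem:verify}
At a regular state, (P) implies (H), provided that
\begin{equation}\label{eq:wait}
\pi\,(1-\rho)\,\delta^R\le c\qquad\text{if }m=1.
\end{equation}
\end{lemma}

\begin{proof}
By regularity, the left limit of $V$ equals its value. Since $V+(1-p)V_p=A$ and $\eta(\ph)V_{\ph}=-pA'-(1-p)B'$, we have
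\begin{equation}\label{eq:C}
C(p)=p\,(u_r^R-A-A')-(1-p)B'-c=
\begin{cases}
-\nu\,S_0(p)&\text{if }m=0,\\
p\,(1-\rho)\,\delta^R-c&\text{if }m=1.
\end{cases}
\end{equation}
The first case uses \eqref{eq:AB}. The second uses $V=U_\rho$, which also gives $S_\rho\equiv0$. In both cases $G(\sigma,p)=0$ for every $p$, proving (H1) and (H3).

By (P2), $S_{\tilde\rho}(\pi)\le0$ for all $\tilde\rho$. Also $C(\pi)\le0$: for $m=1$ this is \eqref{eq:wait}, and for $m=0$ conditions (P2) and (P3) give $\nu S_0(\pi)=0$. Hence $G(\cdot,\pi)\le0$, proving (H2).
\end{proof}

\begin{lemma}\label{lem:exp}
Let $p=p(x)$ be either $\ph$ or $\pl$, and put
\[
H_a(x):=\frac{V(p,x)-U_a(p)}{1-p},\qquad a\in\{\ell,r\}.
\]
On an interval where $m=\nu=0$,
\[
(A-B)'=u_r^R-A\ge0,\qquad H_\ell'=\frac{p\,\delta^R-c}{1-p},\qquad H_r'=-\frac{c}{1-p}.
\]
\end{lemma}

\begin{proof}
The first identity is immediate from \eqref{eq:AB}. The odds $z=p/(1-p)$ satisfy $z'=z$, and $H_a=z(A-u_a^R)+B-u_a^L$. So \eqref{eq:AB} gives $H_a'=z(u_r^R-u_a^R-c)-c$, which yields the other two.
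\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:proof}

We build the strategy from left to right, checking (P) and \eqref{eq:wait} at every state. Lemma \ref{lem:verify} then gives (H) at all but at most two states, which we treat last.

\subsubsection*{Immediate stopping and part (i).}

Suppose the DM stops at once. In each row below, $\pi$ minimizes $V=U_\rho$ on $[\pl,\ph]$ and $\rho$ is optimal at $\pi$, so (P) holds.
\begin{equation}\label{eq:static}
\begin{array}{ccc}
\text{states}&(\rho,\pi)&\text{condition \eqref{eq:wait}}\\ \hline
\ph\le\hat p&(0,\ph)&\ph\,\delta^R\le c\\
\pl<\hat p<\ph&(\hat\rho,\hat p)&\cl\le c\\
\hat p\le\pl&(1,\pl)&0\le c
\end{array}
\end{equation}
If $c\ge\ch=\hat p\,\delta^R$, all three conditions hold. This gives part (i), except at the state where $\pl=\hat p$, which we call $x_4$ and leave to the last step. Until that step, assume the hypotheses of part (ii).

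\subsubsection*{Regions 1 and 2.}

Apply Lemma \ref{lem:exp} with $p=\ph$. Experimenting from $x$ down to $x_0$ and then taking $\ell$ gives $H_\ell(x)=\int_{x_0}^x H_\ell'$. The integrand does not depend on $x_0$ and has the sign of $\ph\,\delta^R-c$. The optimal Bayesian boundary is therefore
\[
\ph_1=p_\ell^B=c/\delta^R<\hat p.
\]
The first row of \eqref{eq:static} now covers Region 1. With experimentation above $x_1$, the solution of \eqref{eq:AB} is
\begin{equation}\label{eq:Bayes}
A=u_r^R-c/\ph,\qquad B=u_\ell^L-c\,(x-x_1),
\end{equation}
and $\Phi(\ph)=\ph A+(1-\ph)B$. Because $\ph A'+(1-\ph)B'=0$, we get $\Phi'=A-B$, which increases strictly from $-\delta_\ell$ to $+\infty$. Below $\ph_1$ we have $\Phi'=-\delta_\ell$. The hypothesis $\Phi'(p_*)=0$ thus means that $\ph_2:=p_*$ lies in $(\ph_1,1)$ and
\[
A(x_2)=B(x_2)=v_*,\qquad\text{where }v_*:=\Phi(p_*)=u_r^R-c/p_*.
\]
Further, $U_r(p_*)\le v_*$. Otherwise $\max\{\Phi,U_r\}$ would be strictly increasing near its minimizer.

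On $(x_1,x_2]$ we have $A\le B$, so $\ph$ is a worst-case belief. By Lemma \ref{lem:exp}, $H_\ell$ increases strictly from zero and $H_r$ decreases to $H_r(x_2)\ge0$. Hence (P) holds in Region 2.

We have also shown that $U_\ell(p_*)<v_*<\Phi(\ph_1)=U_\ell(\ph_1)$, and hence that $\hat u=U_{\hat\rho}(p_*)<v_*$. The belief $q_0$ defined by $U_\ell(q_0)=v_*$ therefore satisfies
\begin{equation}\label{eq:q0}
c/\delta^R<q_0<\min\{p_*,\hat p\}.
\end{equation}

\subsubsection*{Region 3 and the threshold $\Delta_c$.}

Consider the concave quadratic
\[
g(q):=c-q\,\bigl(u_r^R-U_\ell(q)\bigr)=\delta_\ell\,q(1-q)-(q\,\delta^R-c).
\]
Since $g(0)>0>g(1)$, it has one zero $\tilde q$ in $(0,1)$, where it turns from positive to negative. Note that
\[
g(q_0)=c\,(1-q_0/p_*)>0,\qquad g(\hat p)=c-\cl.
\]
Define $q(x)$ for $x\ge x_2$ by
\begin{equation}\label{eq:q}
\delta_\ell\,q'=g(q),\qquad q(x_2)=q_0.
\end{equation}
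This function increases strictly and tends to $\tilde q$ without reaching it. It therefore equals $\hat p$ at some state $\hat x>x_2$ if and only if $c>\cl$.

Let $D(x):=x-\logit q(x)$, so that $\pl<q<\ph$ is equivalent to $0<D<\Delta$. By \eqref{eq:q0},
\[
D(x_2)>0,\qquad
D'=1-\frac{g(q)}{\delta_\ell\,q(1-q)}=\frac{q\,\delta^R-c}{\delta_\ell\,q(1-q)}>0,
\]
and $D\to\infty$ because $q<\tilde q<1$. Set
\[
\Delta_c:=\begin{cases}D(\hat x)&\text{if }c>\cl,\\ \infty&\text{if }c\le\cl,\end{cases}
\qquad
x_3:=\min\bigl\{x\ge x_2: D(x)\ge\min\{\Delta,\Delta_c\}\bigr\}.
\]
The threshold $\Delta_c$ exceeds $D(x_2)>0$ and does not depend on $\Delta$. Separating variables in \eqref{eq:q} gives \eqref{eq:Delta}. Moreover,
\[
x_2<x_3\iff D(x_2)<\Delta\iff\pl(p_*)<q_0\iff\Phi(p_*)<U_\ell(\pl(p_*)).
\]

On $(x_2,x_3)$ prescribe
\[
\pi^*:=q,\qquad \nu^*:=\bigl(u_r^R-U_\ell(q)\bigr)/\delta_\ell.
\]
The rate is positive because $U_\ell(q)\le v_*<u_r^R$. Substituting $A=B=U_\ell(q)$ makes both sides of both equations in \eqref{eq:AB} equal to $-g(q)$, and the initial value is $v_*$. So these are the payoffs of the strategy, and $V(\cdot,x)$ is the constant $U_\ell(q)$. By the choice of $x_3$ we have $\pl<q<\ph$ and $q<\hat p$. Thus $V=U_\ell(q)=U(q)$, and (P) holds in Region 3.

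\subsubsection*{Regions 4 and 5.}

\noindent\emph{Case (a): $\Delta\le\Delta_c$.} Let the DM experiment from $x_3$ upward, and apply Lemma \ref{lem:exp} with $p=\pl$. At $x_3$ we have $A=B=U_\ell(q)$ and $\pl\ge q>c/\delta^R$. So $A-B$ and $H_\ell$ start out nonnegative, and by the lemma they remain so. Also $H_r(x_3)\ge0$:
\begin{itemize}
\item If $x_3>x_2$, then $\pl=q\le\hat p$ at $x_3$. Hence $U_r(\pl)\le U_\ell(q)$, with equality exactly when $\Delta=\Delta_c$.
\item If $x_3=x_2$, then $U_r(\pl)\le U_r(p_*)\le v_*$, with equality throughout exactly when $\Delta=0$ and $p_*=p_r^B$.
\end{itemize}
Since $H_r'\le-c$, the function $H_r$ has a unique zero $x_4\in[x_3,\infty)$, and $x_4=x_3$ exactly in the cases \eqref{eq:edge}. On $[x_3,x_4)$ the quantities $A-B$, $H_\ell$ and $H_r$ are all nonnegative, which is (P) for $\pi=\pl$.

At $x_4$ we have $H_r=0\le H_\ell$, so $\pl\ge\hat p$. From $x_4$ upward we replace experimentation by action $r$, which the last row of \eqref{eq:static} covers.\\

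\noindent\emph{Case (b): $\Delta>\Delta_c$.} Here $c>\cl$ and $x_3=\hat x$, and at this state $\pl<\hat p<\ph$. Let $x_4>x_3$ be the state at which $\pl=\hat p$. The last two rows of \eqref{eq:static} cover Regions 4 and 5.

\subsubsection*{The remaining cutoffs.}

The only states that can fail to be regular are $x_4$ and, when $x_3>x_2$, the state $x_3$. By construction, $\pi$ is left-continuous at both. Since $G$ is defined through left limits, the inequality $G(\cdot,\pi)\le0$ carries over from the regular states just below. To obtain (H), it remains to show that $G(\sigma,\cdot)$ vanishes at $\pi$ and is nonnegative on $[\pl,\ph]$.
\begin{itemize}
\item At $x_4$, in either part of the theorem, $G(\sigma,p)=U_r(p)-V(p,x_4-)$. This affine function is zero at $\pi=\pl$ and equals $u_r^R-A(x_4-)\ge0$ at $p=1$. So it is nonnegative in between.
\item At $x_3\in(x_2,x_4)$ in case (a), taking left limits in \eqref{eq:C} gives
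\[
G(\sigma,p)=C(p)=\nu^*(x_3-)\bigl(U_\ell(\pl)-U_\ell(p)\bigr).
\]
This is zero at $\pi=\pl$ and increasing in $p$.
\item At $x_3$ in case (b), $G(\sigma,p)=\hat u-U_\ell(\hat p)=0$ for all $p$.
\end{itemize}
This completes the proof.\qed

\subsection{Proof of Proposition \ref{prop:edge}}

Suppose $\Delta=0$ and $p_*=p_r^B$. Then Region 3 is empty and $H_r(x_2)=0$. By Lemma \ref{lem:exp}, experimentation above $x_2$ makes $H_r$ negative, violating (P2). So Region 4 is empty.

Now let $\Delta=\Delta_c<\infty$, and take an equilibrium of form (a) or (b) whose third cutoff is $y$ in log odds. Since $D(x_2)<\Delta$, the criterion for $\ph_2<\ph_3$ gives $y>x_2$. On $(x_2,y)$ the worst-case belief is interior and the stopping rate is positive, so (P) forces $A=B=U_\ell(\pi^*)$. Subtracting the equations in \eqref{eq:AB} gives $\nu^*=(u_r^R-A)/\delta_\ell$ almost everywhere.\footnote{The rate is locally integrable on $[x_2,y)$, so \eqref{eq:AB} applies. Indeed, just above a point of non-integrability the DM would take $\ell$ almost immediately. Then $(A,B)$ would be close to $(u_\ell^R,u_\ell^L)$, contradicting $A=B$.} The second equation then becomes \eqref{eq:q}, so $\pi^*=q$. As this belief is interior, $y\le\hat x$.

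In form (a), condition (P2) at $y$ requires $\pl\ge q(y)$, that is, $D(y)\ge\Delta_c$. In form (b), condition (H1) at $y$ requires $U_\ell(q(y))=\hat u$. Either way $y=\hat x$, where $\pl=\hat p$ and $A=B=\hat u$. Above this state, the belief $\hat p$ is no longer available to nature, and pure experimentation makes $H_r$ negative at $\pl$. So Region 4 is empty in both forms.\qed\\

The case $\Delta=\Delta_c<\infty$ does occur under the hypotheses of part (ii). Take $\lambda=c=1$ and $(u_r^R,u_r^L,u_\ell^R,u_\ell^L)=(10,\,5.5,\,0,\,8+\ln9)$. By \eqref{eq:Bayes}, $\Phi'(1/2)=0$ and $\Phi(1/2)=8>U_r(1/2)$, so $p_*=1/2<p_r^B$. Also $\cl\approx0.979<c<\ch\approx3.196$, so $\Delta_c$ is finite.

\end{document}
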